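# A Short Proof of the Smart Meter Privacy Formula for Renewable Energy and an Infinite Battery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A household with a renewable energy source (RES) and a rechargeable battery (RB) can conceal part of its demand from the utility provider (UP) that reads its *smart meter* (SM). The main theorem of Giaconi, Gündüz and Poor states that, with an infinite battery, the minimum *information leakage rate* equals the single-letter privacy-power function evaluated at the mean generation rate. This holds whether or not the UP observes the generated energy. Here both statements are proved with one policy, which leaves the battery unused while its charge is below a fixed threshold. The analysis consists of one telescoping inequality and one chain-rule identity. It needs no law of large numbers, no random-walk estimate and no slack in the average power constraint. The same computation bounds the privacy loss caused by a finite battery, and determines when the formula holds for continuous loads.

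## I. Introduction

SMs give the operator of a power network frequent measurements of each household's consumption. These measurements also show when the occupants are at home and which appliances they use. A consumer can weaken this link by serving part of the demand from locally generated energy. Since that energy arrives at random and cannot be spent before it arrives, it is natural to ask how much privacy it can provide.

### A. Earlier Work on SM Privacy with Energy Storage

The mutual information between demand and meter readings is studied for an RB in [3], and for an RB together with an RES in [4]. Gómez-Vilardebó and Gündüz [5] consider an alternative source limited only in average and peak power, and characterize the optimal leakage by the *privacy-power function*. Finite batteries that may also be charged from the grid are treated by dynamic programming in [6], [7].

Giaconi, Gündüz and Poor [1, Theorems 2 and 3], following their announcement in [2], state that a random RES with an infinite battery attains the privacy-power function. The result is surveyed in [8], and we know of no proof other than the one in [1]. That proof adapts the two transmission schemes of Ozel and Ulukus [9]. A *best-effort* policy is analyzed with the strong law of large numbers. A *store-and-hide* policy, which is used when the UP observes the RES, is analyzed with a threshold-crossing bound derived from Wald's identity.

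Two further steps are needed to complete that argument. First, both policies must spend strictly less than the mean generated power, whereas an optimal distribution typically spends all of it. A limiting argument is therefore required. Second, the inequalities displayed in the proofs of [1, Lemmas 4 and 6] bound the leakage from below. Achievability requires an upper bound, which must account for what the times of energy shortage reveal about the demand.

The policy used here is a modification of best-effort in which the decision to use the battery is made *before* the current demand is seen. The two tools that we apply to it are known. Squaring a storage recursion goes back at least to Kingman [10]. Quadratic drift arguments are used for energy harvesting networks in [11], and for SMs with a different privacy measure in [12]. Revealing a control sequence at the cost of its entropy is a standard device, used for energy harvesting channels in [13]. Finite-battery convergence rates for additive utilities appear in [14].

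### B. Main Contributions

1. We give a self-contained proof of [1, Theorems 2 and 3]. It treats both theorems at once, and dispenses with the storage phase, the strong law, Wald's identity and the strict power inequality.
2. As a by-product, a battery of capacity $B_{\max}$ is shown to come within $O(\log B_{\max}/B_{\max})$ of the infinite-battery leakage. Convergence is observed numerically in [1].
3. For continuous loads, we show that the formula can fail, and we identify when it holds.

Section II fixes the model, and Section III contains the entire proof of the main theorem. Sections IV, V and VI treat zero capacity, finite capacity and continuous loads, and Section VII concludes.

### C. Notation

We write $X^n=(X_1,\dots,X_n)$ and $[a]^+=\max\{a,0\}$. Logarithms are binary, and $h$ is the binary entropy function. The entropy $H(X)=I(X;X)$ is infinite when $X$ is not discrete.

## II. System Model

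We use the model of [1]. The *input load* $X_t\in\mathcal X$ and the renewable energy $E_t\in[0,E_{\max}]$ are two independent i.i.d. sequences, and $\bar P_E=\mathbb E[E]$. The *output load* $Y_t$ is the energy taken from the grid. Its alphabet $\mathcal Y\subseteq[0,\infty)$ contains $\mathcal X$, so the grid can always serve the whole demand.

An *energy management policy* chooses $Y_t$, possibly at random, from $(X^t,E^t,Y^{t-1})$. Given a finite peak power $\hat P$, it must satisfy

$$0\le X_t-Y_t\le\min\{B_t+E_t,\ \hat P\},\tag{1}$$

where the state of charge (SOC) evolves as

$$B_{t+1}=\min\{B_t+E_t-(X_t-Y_t),\ B_{\max}\}.\tag{2}$$

As in [1, Eq. (10)], we take $B_1=0$. Other initial charges are covered in Remark 1. For loads bounded by $X_{\max}$, the choice $\hat P=X_{\max}$ removes the peak constraint.

The minimum information leakage rates, without and with knowledge of the generated energy at the UP, are

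$$\mathcal I^i(B_{\max},\hat P)=\inf\limsup_{n\to\infty}\frac1nI(X^n;Y^n),$$

$$\bar{\mathcal I}^i(B_{\max},\hat P)=\inf\limsup_{n\to\infty}\frac1nI(X^n;Y^n|E^n),$$

where the infima are over policies. In [1] these are written with ordinary limits. For zero and infinite capacity this makes no difference, because our lower bounds hold for every $n$ and the leakage of our policies converges.

Let $\mathcal P(\bar P,\hat P)$ be the set of conditional distributions $p_{Y|X}$ on $\mathcal Y$ with $0\le X-Y\le\hat P$ and $\mathbb E[X-Y]\le\bar P$. The privacy-power function is

$$\mathcal I(\bar P,\hat P)=\inf_{p_{Y|X}\in\mathcal P(\bar P,\hat P)}I(X;Y).\tag{3}$$

The theorems of [1] are proved there for finite alphabets. Until Section VI we assume only that $H(X)<\infty$.

## III. Infinite Battery Capacity

**Theorem 1** ([1, Theorems 2 and 3]). *The minimum information leakage rates with an infinite battery are*

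$$\mathcal I^i(\infty,\hat P)=\bar{\mathcal I}^i(\infty,\hat P)=\mathcal I(\bar P_E,\hat P).$$

### A. Lower Bound

This is the usual rate-distortion converse, as in [5]. Fix any policy and any $B_{\max}$. By (1) and (2), $\sum_{t\le n}(X_t-Y_t)\le\sum_{t\le n}E_t$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $X_T$ has distribution $p_X$, and $p_{Y_T|X_T}\in\mathcal P(\bar P_E,\hat P)$. Hence

$$
\begin{aligned}
I(X^n;Y^n|E^n)&=I(X^n;Y^n,E^n)\ \ge\ I(X^n;Y^n)\\
&=\sum_{t=1}^n I(X_t;Y^n,X^{t-1})\ \ge\ \sum_{t=1}^n I(X_t;Y_t)\\
&=nI(X_T;Y_T,T)\ \ge\ n\,\mathcal I(\bar P_E,\hat P).
\end{aligned}\tag{4}
$$

The three equalities hold because $X^n$ is independent of $E^n$, $X_t$ of $X^{t-1}$, and $X_T$ of $T$, respectively.

### B. Threshold Energy Management Policy

If $\bar P_E=0$, both (1) and (3) force $Y=X$, and all three quantities in Theorem 1 equal $H(X)$. We therefore assume $\bar P_E>0$.

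Fix any $p_{Y^*|X}\in\mathcal P(\bar P_E,\hat P)$. Equality in the average power constraint is allowed. In every slot, generate $Y_t^*$ from $X_t$ with fresh randomness, so that the triples $(X_t,Y_t^*,E_t)$ are i.i.d. Call slot $t$ *low* if $B_t<\hat P$, and let $L_t$ be the indicator of this event. The *threshold policy* is

$$Y_t=\begin{cases}X_t,&\text{if slot $t$ is low},\\ Y_t^*,&\text{otherwise}.\end{cases}$$

It satisfies (1), since it draws at most $\hat P$, and draws only when at least $\hat P$ is stored. Note that $B_t$, $L^t$ and $Y^{t-1}$ are functions of the triples of slots $1,\dots,t-1$. Write

$$\rho_n=\frac1n\sum_{t=1}^n\Pr\{L_t=1\},\qquad C=\hat P^2+\mathbb E[E^2].$$

The first lemma shows that low slots are rare.

**Lemma 1.** *For every real $K$ with $\hat P<K\le B_{\max}$,*

$$\rho_n\le\frac{C+K^2/n}{2\bar P_E\,(K-\hat P)}.\tag{5}$$

*Proof.* Let $D_t=[K-B_t]^+$ and $V_t=X_t-Y_t$. Since $K\le B_{\max}$, (2) gives $D_{t+1}\le[D_t+V_t-E_t]^+$. Squaring, and using $0\le V_t\le\hat P$ and $E_t\ge0$,

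$$D_{t+1}^2\le D_t^2+2D_t(V_t-E_t)+\hat P^2+E_t^2.$$

Condition on $B_t$. If the slot is not low, $V_t-E_t$ has mean $\mathbb E[X-Y^*]-\bar P_E\le0$. If it is low, the mean is $-\bar P_E$, and $D_t\ge K-\hat P$. Therefore

$$\mathbb E[D_{t+1}^2]\le\mathbb E[D_t^2]-2\bar P_E(K-\hat P)\Pr\{L_t=1\}+C.$$

Sum over $t\le n$, and use $D_1^2\le K^2$ and $D_{n+1}^2\ge0$. ∎

The second lemma computes the leakage by telling the UP which slots are low.

**Lemma 2.** *Both $\frac1nI(X^n;Y^n)$ and $\frac1nI(X^n;Y^n|E^n)$ lie within $h(\rho_n)$ of*

$$(1-\rho_n)\,I(X;Y^*)+\rho_nH(X).\tag{6}$$

*Proof.* Expanding $I(X^n;L^n,Y^n)$ by the chain rule in two orders gives

$$I(X^n;Y^n)+I(X^n;L^n|Y^n)=\sum_{t=1}^nI(X^n;L_t|L^{t-1},Y^{t-1})+\sum_{t=1}^nI(X^n;Y_t|L^t,Y^{t-1}).\tag{7}$$

The second term on the left and the first sum on the right both lie between $0$ and $\sum_tH(L_t)$. By concavity of $h$, this is at most $nh(\rho_n)$.

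Given $(L^t,Y^{t-1})$, the triple of slot $t$ keeps its distribution and remains independent of all the other triples. The $t$-th term of the last sum is thus

$$\Pr\{L_t=0\}\,I(X;Y^*)+\Pr\{L_t=1\}\,I(X;X),$$

so that sum equals $n$ times (6).

The same argument applies with every term of (7) conditioned on $E^n$. The two single-letter quantities become $I(X;Y^*|E)$ and $I(X;X|E)$. They are unchanged, because $E$ is independent of $(X,Y^*)$. ∎

*Proof of Theorem 1.* The policy does not depend on $K$, so we may take $K=\hat P+\sqrt n$ in Lemma 1. This gives $\rho_n=O(n^{-1/2})$. By Lemma 2, both leakage rates converge to $I(X;Y^*)$. Taking the infimum over $p_{Y^*|X}$ matches the lower bound (4). ∎

**Remark 1.** Lemmas 1 and 2 hold for any fixed initial SOC $b$, while the last term of (4) becomes $n\mathcal I(\bar P_E+b/n,\hat P)$. The function $\mathcal I(\cdot,\hat P)$ is finite, and it is convex because mutual information is convex in $p_{Y|X}$. It is therefore continuous at $\bar P_E>0$, and Theorem 1 is unchanged.

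## IV. SM System Without Energy Storage

We recall the other extreme case of [1], which is needed in Section VI. The argument is that of [1]. Let $\mathcal Q$ be the set of conditional distributions $p_{Y|X,E}$ on $\mathcal Y$ with $0\le X-Y\le\min\{E,\hat P\}$, and define

$$J=\inf_{\mathcal Q}I(X;Y),\qquad \bar J=\inf_{\mathcal Q}I(X;Y|E).$$

**Proposition 1** ([1, Theorems 4 and 5]). *We have $\mathcal I^i(0,\hat P)=J$ and $\bar{\mathcal I}^i(0,\hat P)=\bar J$.*

*Proof.* Using one member of $\mathcal Q$ independently in each slot gives the rates $I(X;Y)$ and $I(X;Y|E)$. Conversely, apply the second line of (4) to the outputs $Y_t$, and then to the outputs $(Y_t,E_t)$. For any capacity, this gives

$$I(X^n;Y^n)\ge\sum_{t=1}^nI(X_t;Y_t),\qquad I(X^n;Y^n|E^n)\ge\sum_{t=1}^nI(X_t;Y_t|E_t).\tag{8}$$

When $B_{\max}=0$, every $p_{Y_t|X_t,E_t}$ belongs to $\mathcal Q$. ∎

If $E$ takes finitely many values and $\hat P\ge E_{\max}$, minimizing separately for each value gives the form $\bar J=\mathbb E[\mathcal I(E,E)]$ stated in [1].

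## V. Finite Battery Capacity

Neither (4) nor the two lemmas require an infinite battery. They therefore give the following bound.

**Proposition 2.** *Let $\bar P_E>0$ and $\hat P<B_{\max}<\infty$, and suppose that*

$$\epsilon=\frac{C}{2\bar P_E(B_{\max}-\hat P)}\le\frac12.$$

*Then*

$$\mathcal I(\bar P_E,\hat P)\le\mathcal I^i(B_{\max},\hat P)\le\bar{\mathcal I}^i(B_{\max},\hat P)\le\mathcal I(\bar P_E,\hat P)+\epsilon H(X)+h(\epsilon).$$

*Proof.* The first two inequalities follow from (4). Lemma 1 with $K=B_{\max}$ gives $\limsup_n\rho_n\le\epsilon$. Apply Lemma 2, noting that $h$ is continuous and increasing on $[0,1/2]$, and take the infimum over $p_{Y^*|X}$. ∎

We do not claim that the resulting order $\log B_{\max}/B_{\max}$ is optimal.

## VI. Continuous Input Loads

In [1, Section VII] the infinite-battery formula is also invoked for continuous loads. We now let $p_X$ be any distribution on $[0,\infty)$, and take $\mathcal Y=[0,\infty)$. The bounds (4) and (8) remain valid, but the formula needs a hypothesis.

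To see this, let $X$ be uniform on $[0,1]$, let $E$ be uniform on $\{0,1\}$, and let $\hat P=1$. The choice $Y=0$ shows that $\mathcal I(\bar P_E,\hat P)=0$. On the other hand, every policy has $Y_1=X_1$ with probability at least $1/2$. This event has probability zero under the product of the marginals. Hence $I(X^n;Y^n)\ge I(X_1;Y_1)=\infty$ for all $n$.

The next theorem shows that infinite leakage in the first slot is the only obstruction.

**Theorem 2.** *For any $p_X$,*

$$\mathcal I^i(\infty,\hat P)=\begin{cases}\mathcal I(\bar P_E,\hat P),&\text{if }J<\infty,\\ \infty,&\text{otherwise}.\end{cases}$$

*The same holds with $\bar{\mathcal I}^i$ and $\bar J$ in place of $\mathcal I^i$ and $J$.*

The proof, given in the Appendix, runs a zero-battery policy in the low slots.

**Remark 2.** Suppose that $X\le X_{\max}$ and $\bar P_E,\hat P>0$. Then any initial SOC $b>0$ removes the obstruction. Keep $b$ as a separate reserve, and run the threshold policy on the remaining charge. In a low slot $t$, use the reserve to round $X_t$ down to a multiple of $r_t=\min\{b,\hat P\}/(t(t+1))$. This is feasible because $\sum_tr_t\le b$.

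Lemma 1 is unaffected. In the proof of Lemma 2, a low slot $t\le n$ now contributes at most $\log(1+X_{\max}/r_t)=O(\log n)$ in place of $H(X)$, and $\rho_n\log n\to0$. Rounding to a fixed grid shows that $\mathcal I(\cdot,\hat P)$ is finite on $(0,\infty)$, so the converse in Remark 1 applies. Both minimum leakage rates therefore equal $\mathcal I(\bar P_E,\hat P)$.

## VII. Conclusions

The infinite-battery formula of [1] follows from two facts about a threshold policy. The battery is rarely low, by a telescoping bound on the squared charge deficit. Once the low slots are revealed, each meter reading is a fresh use of one of two fixed channels. Neither fact depends on whether the UP observes the RES, which explains why that knowledge does not change the minimum leakage rate.

## Appendix: Proof of Theorem 2

Since $B_1=0$, every policy has $p_{Y_1|X_1,E_1}\in\mathcal Q$. By (8), $I(X^n;Y^n)\ge J$ and $I(X^n;Y^n|E^n)\ge\bar J$ for every $n$. This settles the cases $J=\infty$ and $\bar J=\infty$.

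In the remaining cases, the lower bound is (4), and by Theorem 1 we may assume $H(X)=\infty$. Choose $p_{Y^0|X,E}\in\mathcal Q$ with finite leakage $\Lambda$. Here $\Lambda=I(X;Y^0)$ if the UP does not observe the RES, and $\Lambda=I(X;Y^0|E)$ if it does.

We first arrange that $\delta=\bar P_E-\mathbb E[X-Y^0]$ is positive. If it is not, then $Y^0=X-E$ almost surely, and $I(X;Y^0|E)=H(X)=\infty$. We must then be in the case $\Lambda=I(X;X-E)$, and $E$ cannot be constant.

Let $E'$ be an independent copy of $E$ generated by the policy, and replace $Y^0$ by $X-\min\{E,E'\}$. The new conditional distribution belongs to $\mathcal Q$ and has $\delta>0$. To see that its leakage is finite, let an independent fair bit $A$ select $E''$ as either $\min\{E,E'\}$ or $\max\{E,E'\}$. Then $E''$ is distributed as $E$, and $(A,E'')$ is independent of $X$. Hence

$$\tfrac12 I(X;X-\min\{E,E'\})\le I(X;X-E''|A)\le I(X;X-E)+1<\infty.$$

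We may thus assume $\delta>0$ and $\Lambda<\infty$. Since $p_{Y^0|X}\in\mathcal P(\bar P_E,\hat P)$ and $I(X;Y^0)\le\Lambda$, the infimum in (3) is finite. Fix any $p_{Y^*|X}\in\mathcal P(\bar P_E,\hat P)$ with $I(X;Y^*)<\infty$. In every slot, generate $Y_t^0$ from $(X_t,E_t)$ with fresh randomness. Modify the threshold policy to output $Y_t^0$ in low slots, which satisfies (1) by the definition of $\mathcal Q$.

The quadruples $(X_t,Y_t^*,Y_t^0,E_t)$ are i.i.d., and each lemma changes in one place. In Lemma 1, the mean of $V_t-E_t$ in a low slot becomes $-\delta$, so (5) holds with $\delta$ in place of $\bar P_E$. In Lemma 2, a low slot contributes $\Lambda$ in place of $H(X)$. Thus $\rho_n\to0$, and the leakage rate under consideration converges to $I(X;Y^*)$. Taking the infimum over $p_{Y^*|X}$ completes the proof. ∎
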